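\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Iq}{Iq}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ed}{\mathbb{E}^d}
\newcommand{\Hsep}{H_{\rm sep}}
\newcommand{\csep}{c_{\rm sep}(\K,n)}

\title[Contact graphs of totally separable packings]{Short proofs on contact graphs of totally separable packings}
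\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezdek and Nasz\'odi proved that in a totally separable packing of translates of a smooth or strictly convex body in $\Ed$, a member touches at most $2d$ others if $d\le4$, and at most $2^{d+1}-3$ others if $d\ge5$. We derive the first bound, together with its case of equality, from the Cauchy--Schwarz inequality applied to one matrix. The same computation gives the exact value $10$ for $d=5$. The second bound improves to $2^d$, because the contact points form an antipodal set. We also replace their volumetric estimate of the number of touching pairs by a counting argument, which is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In what follows, $\K$ is a convex body in Euclidean $d$-space $\Ed$ that is symmetric about the origin $\oo$. It is \emph{smooth} if no boundary point lies on two different supporting hyperplanes, and \emph{strictly convex} if no supporting hyperplane contains two different boundary points. We say that a linear functional $f$ \emph{supports $\K$ at} $\x\in\bd\K$ if $f(\x)=\max_\K f=1$. In that case $|f|\le1$ on $\K$.

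Hadwiger \cite{Ha57} showed that a member of a packing of translates of $\K$ touches at most $3^d-1$ others. G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FTFT73} initiated the study of \emph{totally separable} packings, in which every two members lie on opposite sides of a hyperplane that misses the interiors of all members; see \cite{BL24} for a survey. We are concerned with the degrees and the number of edges in the \emph{contact graph} of such a packing, whose edges are the touching pairs. Our aim is to give short proofs of the two main results of Bezdek and Nasz\'odi \cite{BN18}, both in a stronger form.

\subsection{Separable Hadwiger numbers}

\begin{definition}
Translates $2\x_1+\K,\dots,2\x_n+\K$ with $\x_1,\dots,\x_n\in\bd\K$ form a \emph{separable Hadwiger configuration} if adding $\K$ to them gives a totally separable packing. The largest possible $n$ is the \emph{separable Hadwiger number} $\Hsep(\K)$.
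\end{definition}

\begin{definition}
A basis $\x_1,\dots,\x_d$ of $\Ed$ with dual basis $f_1,\dots,f_d$ is an \emph{Auerbach basis} of $\K$ if $\x_i\in\bd\K$ and $f_i$ supports $\K$ at $\x_i$ for each $i$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the $\oo$-symmetric convex body $\K\subset\Ed$ is smooth or strictly convex.
\begin{enumerate}[(a)]
\item If $d\le4$, then $\Hsep(\K)=2d$. Moreover, every separable Hadwiger configuration with $2d$ members has the form $\{\pm2\x_i+\K: 1\le i\le d\}$ for an Auerbach basis $\x_1,\dots,\x_d$ of $\K$.
\item $\Hsep(\K)\le2^d$ for every $d$.
\item $\Hsep(\K)=10$ if $d=5$, $\Hsep(\K)\le16$ if $d=6$, and $\Hsep(\K)\le32$ if $d=7$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem~1]{BN18}, where the bound in (b) is $2^{d+1}-3$ for $d\ge5$. The smooth planar case goes back to Bezdek, Khan and Oliwa \cite{BKO19}. The proof of (a) in \cite{BN18} reduces the problem to bodies that are both smooth and strictly convex, introduces a one-sided Hadwiger number, and combines an induction on the dimension with Radon's lemma and with Steinitz's theorem and its equality case. None of these steps is needed here.

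The closest earlier argument is due to Nasz\'odi and Swanepoel \cite[Proposition~2]{NS22}. They apply the Rank Lemma (Lemma~\ref{lem:rank} below) to the matrix of a configuration, after a dimension reduction and after adding a constant to all entries. For smooth and strictly convex bodies this gives $\Hsep(\K)\le15,27,63$ when $d=5,6,7$. Adding a constant may raise the rank by one, and their estimate $n<8(d+1)/(8-d)$ does not give (a) for $d=4$. The new step in our proof is to subtract from each row a multiple of its own mean. This does not raise the rank, and the right multiple makes the estimate exact. Some restriction on $d$ is necessary, since \cite[Theorem~1]{NS22} provides smooth and strictly convex bodies with $\Hsep(\K)>2d$ for all $d\ge8$.

\subsection{Maximum separable contact numbers}

Write $\csep$ for the largest number of touching pairs in a totally separable packing of $n$ translates of $\K$.

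\begin{theorem}\label{thm:contact}
Suppose that $d\le4$ and that the $\oo$-symmetric convex body $\K\subset\Ed$ is smooth or strictly convex. Then, for all $n\ge1$,
\[
\csep\le dn-\frac{dn}{n^{1/d}+2d}\le dn-\frac{d}{2d+1}\,n^{(d-1)/d}.
\]
\end{theorem}

For smooth $\K$, \cite[Theorem~3]{BN18} gives $\csep\le dn-f(\K)n^{(d-1)/d}$ with some $f(\K)>0$, and with $f(\K)=\sqrt\pi/8$ in the plane. As $2/5>\sqrt\pi/8$, this follows from Theorem~\ref{thm:contact}. We also obtain positive answers to two questions of \cite[Section~5]{BN18}: strictly convex bodies may be allowed, and $f(\K)$ may be taken to depend on $d$ alone. In the plane, the exact value of $\csep$ is now known for every $\K$ \cite{NS22}.

\subsection{Organization of the paper}

Section~\ref{sec:basics} contains two known lemmas with their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, using no outside result. Theorem~\ref{thm:contact} is deduced in Section~\ref{sec:contact} with the help of the Loomis--Whitney inequality. Section~\ref{sec:remarks} discusses sharpness.

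\section{Linearization and the Rank Lemma}\label{sec:basics}

If $f$ is a linear functional with $\max_\K f=1$, then $f$ maps the interior of $\p+\K$ onto the interval $(f(\p)-1,f(\p)+1)$. Therefore
\begin{equation}\label{eq:miss}
\text{the hyperplane $\{f=c\}$ misses the interior of $\p+\K$}\iff |f(\p)-c|\ge1.
\end{equation}

Given a separable Hadwiger configuration $2\x_1+\K,\dots,2\x_n+\K$, choose for each $i$ any hyperplane that separates $\K$ from $2\x_i+\K$ and misses the interiors of all the translates. It passes through the common point $\x_i$ of the two bodies, so it equals $\{f_i=1\}$, where $f_i$ supports $\K$ at $\x_i$. Put
\[
A=(a_{ij}),\qquad a_{ij}=f_i(\x_j).
\]
This $n\times n$ matrix has rank at most $d$. The next statement is the easy direction of \cite[Lemma~2.1]{BN18}.

\begin{lemma}\label{lem:lin}
If $\K$ is smooth or strictly convex, then
\begin{equation}\label{eq:lin}\tag{Lin}
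a_{ii}=1\quad\text{and}\quad -1\le a_{ij}\le0\quad\text{for all } i\ne j.
\end{equation}
\end{lemma}

\begin{proof}
We have $|a_{ij}|\le1$, and $|2a_{ij}-1|\ge1$ by \eqref{eq:miss}. So we only need to exclude $a_{ij}=1$ for $i\ne j$. In that case $f_i$ supports $\K$ at both $\x_i$ and $\x_j$, so $\K$ is not strictly convex. Separate $2\x_i+\K$ from $2\x_j+\K$ by a hyperplane $\{g=c\}$ that misses the interior of $\K$, normalized so that $\max_\K g=1$ and $c\ge1$. Then
\[
2g(\x)-1\ge c\ge 2g(\x')+1,\qquad\text{where }\{\x,\x'\}=\{\x_i,\x_j\}.
\]
This forces $g(\x)=c=1$ and $g(\x')\le0$. Thus $g$ and $f_i$ are different functionals supporting $\K$ at $\x$, and $\K$ is not smooth either.
\end{proof}

For a real square matrix $M=(m_{ij})$, let $\|M\|^2=\sum_{i,j}m_{ij}^2$. The following inequality is classical; see \cite{Al09,NS22}.

\begin{lemma}[Rank Lemma]\label{lem:rank}
If $M$ has rank at most $d$, then $(\tr M)^2\le d\,\|M\|^2$. If equality holds and $M\neq0$, then $M$ is a multiple of an orthogonal projection of rank $d$.
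\end{lemma}

\begin{proof}
Let $P=(p_{ij})$ be the orthogonal projection onto the column space of $M$. Then $\tr M=\tr PM=\sum_{i,j}p_{ij}m_{ij}$ and $\|P\|^2=\tr P\le d$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first recall why $\Hsep(\K)\ge2d$ in every dimension. Choose $\x_1,\dots,\x_d\in\K$ with $|\det(\x_1,\dots,\x_d)|$ maximal. By Cramer's rule, the dual basis satisfies $|f_i|\le1$ on $\K$, so this is an Auerbach basis. The translates of $\K$ by the lattice $2\mathbb Z\x_1+\dots+2\mathbb Z\x_d$ are totally separated by the hyperplanes $\{f_i=k\}$ with $k$ odd, and the $2d$ translates $\pm2\x_i+\K$ touch $\K$.

For the upper bounds, fix a separable Hadwiger configuration with $n\ge2$ members, and let $A$ be its matrix.

\begin{proof}[Proof of part (a)]
Let $r_i=\frac1n\sum_j a_{ij}$ be the mean of the $i$th row, and let $s=\sum_i r_i$. By \eqref{eq:lin}, the quantity $a_{ij}^2+a_{ij}$ equals $2$ on the diagonal and is at most $0$ elsewhere. Summation gives
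\begin{equation}\label{eq:sum}
\|A\|^2\le 2n-ns,
\end{equation}
with equality only if all off-diagonal entries are $0$ or $-1$.

For $0\le t\le2$, consider the matrix $M=(a_{ij}-tr_i)$. Its columns are linear combinations of those of $A$, so its rank is at most $d$. Also,
\[
\tr M=n-ts,\qquad \|M\|^2=\|A\|^2-t(2-t)\,n\sum_i r_i^2\le\|A\|^2.
\]
Hence Lemma~\ref{lem:rank} and \eqref{eq:sum} give
\begin{equation}\label{eq:key}
(n-ts)^2\le d\,(2n-ns)\qquad\text{for all } 0\le t\le2.
\end{equation}
Since $d\le4$, we may take $t=d/2$. The terms linear in $s$ cancel, leaving
\[
n^2+\frac{d^2s^2}{4}\le 2dn.
\]
Thus $n\le2d$.

If $n=2d$, then $s=0$, and so $n^2=(\tr A)^2\le d\|A\|^2\le2dn=n^2$. Equality in \eqref{eq:sum} shows that the off-diagonal entries are $0$ or $-1$. Equality in Lemma~\ref{lem:rank}, with $\tr A=2d$, shows that $A$ is twice an orthogonal projection. So $A$ is symmetric and $\sum_j a_{ij}^2=(A^2)_{ii}=2$, which means that each row has exactly one entry $-1$. After renumbering the translates,
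\[
A=\begin{pmatrix} I_d&-I_d\\ -I_d& I_d\end{pmatrix}.
\]
In other words, $\x_1,\dots,\x_d$ is a basis with dual basis $f_1,\dots,f_d$, hence an Auerbach basis, and
\begin{equation}\label{eq:opposite}
\x_{d+i}=-\x_i,\qquad f_{d+i}=-f_i\qquad(1\le i\le d).
\end{equation}
This proves (a).
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\Q=\conv\{\x_1,\dots,\x_n\}$. For $i\ne j$, put $h=f_i-f_j$. By \eqref{eq:lin},
\[
h(\x_i)\ge1,\qquad h(\x_j)\le-1,\qquad |h(\x_k)|\le1\quad(k\ne i,j).
\]
So $h$ is non-constant on $\Q$, with its maximum at $\x_i$ and its minimum at $\x_j$. That is, $\{\x_1,\dots,\x_n\}$ is an antipodal set, and the argument of Danzer and Gr\"unbaum \cite{DG62} applies as it stands. Namely, the sets $\Q_i=(\x_i+\Q)/2$ lie in $\Q$, and the hyperplane $\{2h=h(\x_i)+h(\x_j)\}$ separates $\Q_i$ from $\Q_j$. Comparing volumes in the affine hull of $\Q$, we get $n\le2^{\dim\Q}\le2^d$.
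\end{proof}

\begin{proof}[Proof of part (c)]
With $t=2$, inequality \eqref{eq:key} can be written as
\[
\frac{d(8-d)}{16}\,n^2+\Bigl(2s+\frac{d-4}{4}\,n\Bigr)^2\le2dn.
\]
Thus $n\le32/(8-d)$ for $d\le7$, which gives $n\le10,16,32$ for $d=5,6,7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:contact}}\label{sec:contact}

Let $\K$ and $d$ be as in the theorem, and let $\{\p+\K:\p\in C\}$ be a totally separable packing with $|C|=n$. We call $\uu\in\bd\K$ a \emph{contact direction} at $\p\in C$ if $\p+2\uu\in C$, and we write $\deg\p$ for the number of these. By Theorem~\ref{thm:main}(a), $\deg\p\le2d$.

\begin{definition}
A center $\p\in C$ is \emph{full} if $\deg\p=2d$. Its \emph{frame} is then the set $\{\pm\ve_1,\dots,\pm\ve_d\}$ of its contact directions. A \emph{chain} is a maximal arithmetic progression in $C$ that contains a full center $\p$ and has difference $2\ve$ for some $\ve$ in the frame of $\p$.
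\end{definition}

Let $\p$ be full, and let $f_1,\dots,f_d$ be the basis dual to $\ve_1,\dots,\ve_d$. The hyperplanes in Section~\ref{sec:basics} may be chosen to miss the interiors of all members of the packing. By \eqref{eq:opposite}, the $2d$ hyperplanes $\{f_j=f_j(\p)\pm1\}$ therefore have this property.

For $\uu,\ve\in\bd\K$, write $\uu\sim\ve$ if some functional supports $\K$ at both points. If $\K$ is strictly convex, this means $\uu=\ve$. If $\K$ is smooth, it means that $\uu$ and $\ve$ have the same supporting functional. In both cases $\sim$ is an equivalence relation that is compatible with a change of sign. By Lemma~\ref{lem:lin}, the contact directions at any center are pairwise inequivalent.

\begin{lemma}\label{lem:chain}
Let $\p$ be full with frame $\{\pm\ve_1,\dots,\pm\ve_d\}$, and let $\q$ lie on the chain through $\p$ parallel to $\ve_1$. Then every contact direction $\w$ at $\q$ is equal to $\pm\ve_1$ or equivalent to one of $\pm\ve_2,\dots,\pm\ve_d$. If $\q$ is full, then it has the same frame as $\p$.
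\end{lemma}

\begin{proof}
For $j\ge2$ we have $f_j(\q)=f_j(\p)$, so both hyperplanes $\{f_j=f_j(\q)\pm1\}$ miss the interior of $\q+2\w+\K$. By \eqref{eq:miss}, $f_j(\w)\in\{-1,0,1\}$. If $f_j(\w)=\pm1$ for some $j\ge2$, then $\w\sim\pm\ve_j$. Otherwise $\w$ is a multiple of $\ve_1$, so $\w=\pm\ve_1$.

If $\q$ is full, then its frame represents the same $2d$ classes as that of $\p$. For strictly convex $\K$, the two frames are thus equal. For smooth $\K$, they have the same supporting functionals $\pm f_j$, and these determine a frame by duality.
\end{proof}

\begin{lemma}\label{lem:ends}
A center $\q\in C$ is an end of at most $2d-\deg\q$ chains.
\end{lemma}

\begin{proof}
Suppose that $k\ge1$ chains end at $\q$. They leave $\q$ in distinct contact directions $\uu_1,\dots,\uu_k$. By maximality of the $i$th chain, $-\uu_i$ is not a contact direction at $\q$. By Lemma~\ref{lem:chain} for this chain, with $\ve_1=\uu_i$, it is not equivalent to one either. Hence $-\uu_1,\dots,-\uu_k$ and the $\deg\q$ contact directions at $\q$ are pairwise inequivalent. By Lemma~\ref{lem:chain} for the first chain, each of them belongs to one of the $2d$ classes of a single frame. So $k+\deg\q\le2d$.
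\end{proof}

We use the discrete Loomis--Whitney inequality \cite{LW49}: if $S\subset\Ed$ is finite and non-empty, $\ve_1,\dots,\ve_d$ is a basis, and $N_i$ is the number of lines parallel to $\ve_i$ that meet $S$, then $N_1\cdots N_d\ge|S|^{d-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Let $dn-\Delta$ be the number of touching pairs, so that
\[
\sum_{\q\in C}(2d-\deg\q)=2\Delta.
\]
Then at least $n-2\Delta$ centers are full. Since each chain has two ends, Lemma~\ref{lem:ends} shows that there are at most $\Delta$ chains.

Partition the full centers according to their frames. By Lemma~\ref{lem:chain}, no chain meets two parts. The number of chains that meet a part $S$ is, with the $N_i$ taken along the frame of $S$, at least
\[
N_1+\dots+N_d\ge d\,(N_1\cdots N_d)^{1/d}\ge d\,|S|^{(d-1)/d}\ge d\,|S|\,n^{-1/d}.
\]
Summing over the parts gives $\Delta\ge d\,(n-2\Delta)\,n^{-1/d}$, that is, $\Delta\ge dn/(n^{1/d}+2d)$. The second inequality of the theorem holds because $n^{1/d}\ge1$.
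\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:contact} is asymptotically sharp. Let $m=\lceil n^{1/d}\rceil$. In the lattice packing of Section~\ref{sec:main}, keep the translates indexed by the first $n$ points of $\{1,\dots,m\}^d$ in lexicographic order. In each of the $d$ directions they form at most $m^{d-1}$ unbroken rows, so there are at least $dn-dm^{d-1}$ touching pairs. Thus, for the bodies of Theorem~\ref{thm:contact},
\[
\csep=dn-d\,n^{(d-1)/d}+O\bigl(n^{(d-2)/d}\bigr).
\]
The main terms agree with the bound of \cite{BSzSz16} for packings of balls centered at points of $\mathbb Z^d$.

Theorem~\ref{thm:contact} also implies the explicit estimate of \cite[Theorem~4]{BN18}, in which
\[
f(\K)=\tfrac12\,\lambda^{1-d}\,\delta^{(1-d)/d}\bigl(\Iq(\B^d)/\Iq(\K)\bigr)^{1/d}.
\]
Here $\lambda\ge2$, the ratio of the isoperimetric quotients of the ball and of $\K$ is at most $1$, and $\delta$ is at least the density of our lattice packing. That density is at least $1/d!$, since $\K\supseteq\conv\{\pm\x_1,\dots,\pm\x_d\}$. So $f(\K)\le2^{-d}(d!)^{(d-1)/d}$, which is $1/2$ for $d=1$ and less than $0.36$, $0.42$, $0.68$ for $d=2,3,4$. For $n\ge2d$, the coefficient $d/(1+2dn^{-1/d})$ of $n^{(d-1)/d}$ in Theorem~\ref{thm:contact} is at least $1/2$, $2/3$, $0.69$, $0.69$, respectively. For $n<2d$, we trivially have $\csep\le\binom n2\le dn-n$.

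Finally, the upper bounds in Theorem~\ref{thm:main} use nothing about $A$ beyond its rank and \eqref{eq:lin}. Let $G$ be the adjacency matrix of the Petersen graph or of the $5$-regular Clebsch graph. The eigenvalue $1$ has multiplicity $5$ and $10$, respectively, so $I-G$ satisfies \eqref{eq:lin} with order $10$ and rank $5$, or with order $16$ and rank $6$. Hence these two properties alone can neither extend the equality case of part (a) to $d=5$ nor improve the bound $16$ for $d=6$. We do not know whether $\Hsep(\K)=2d$ for all smooth or strictly convex $\K$ when $d=6$ or $d=7$.

\end{document}
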